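\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Cm}{\mathbf C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathsf d}
\newcommand{\e}{\mathsf e}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title[Exit from a well with arbitrary smooth boundary]{Exit time of non-reversible diffusions from a well with arbitrary smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exit of the diffusion $dX_t=b(X_t)dt+\sqrt h\,dB_t$, where $b=-(\nabla f+\ell)$ and $\nabla f\cdot\ell=0$, from a smooth domain $\Omega$ forming a single well of the Morse function $f$. Le Peutrec, Michel and Nectoux proved an Eyring-Kramers formula for the principal eigenvalue and the mean exit time when $\div\ell=0$ and $\pa\Omega$ is in a special position at its lowest points. We obtain a sharp equivalent with neither hypothesis. The boundary may cross a saddle point obliquely, and may touch the well degenerately along an arbitrary set. At an oblique saddle, the usual factor $2$ becomes the Piterbarg constant of an explicit Gaussian process, and can take any value in $(1,\infty)$. For non-degenerate contacts, we also lower the error term from $O(h^{1/4})$ to $O(h^{1/2})$. Finally, if $f$ is only assumed to have one local minimum in $\Omega$, the prefactor can oscillate periodically in $\ln h$.

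\medskip
\noindent\textbf{Keywords.} Metastability, Eyring-Kramers formula, mean exit time, principal eigenvalue, non-reversible processes, Piterbarg constants.

\noindent\textbf{AMS classification.} 60J60, 35P15, 35B25, 60G15.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Purpose of this work}
On a flat torus $M=(\mathrm L\mathbb T)^d$, $d\ge2$, consider the diffusion
\[
dX_t=b(X_t)\,dt+\sqrt h\,dB_t,\qquad h>0 .
\]
Let $\Omega\subset M$ be a $\mathcal C^\infty$ domain with outward unit normal $n$, let $\tau_{\Omega^c}$ be the exit time from $\Omega$, and let $\lambda_h$ be the principal Dirichlet eigenvalue of $-\frac h2\Delta-b\cdot\nabla$ in $\Omega$. We look for equivalents of $\lambda_h$ and $\E[\tau_{\Omega^c}]$ as $h\to0$, beyond the logarithmic scale of \cite{FW}.

Our starting point is the work of Le Peutrec, Michel and Nectoux \cite{LMN}, where $b=-(\nabla f+\ell)$, $\nabla f\cdot\ell=0$, and $\Omega$ is a single well of $f$. Their first theorem gives $\lambda_h\E[\tau_{\Omega^c}]\to1$ whatever the shape of $\pa\Omega$. Their second theorem gives the prefactor of $\lambda_h$ under two more hypotheses: $\div\ell=0$, and a condition \eqref{normal} which prescribes in particular the tangent plane of $\pa\Omega$ at the saddle points of lowest energy.

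When $\pa\Omega$ contains no critical point and the minima of $f|_{\pa\Omega}$ are non-degenerate, the same authors later obtained a complete expansion for general $\ell$ \cite{LMN2}. Its leading term contains the non-Gibbsian factor of Sheu \cite{Sh} and Bouchet and Reygner \cite{BR}. Nectoux \cite{N3} has recently proved the formula of \cite{BR} for the transition time in a double well without boundary, with a relative error $o(1)$. In the reversible case $\ell=0$, non-degenerate minima of $f|_{\pa\Omega}$ are treated in \cite{HN}, and degenerate ones in \cite{N1} when $\pa_nf>0$ on all of $\pa\Omega$, which justifies a formula of \cite{MS}. Saddle points on or near $\pa\Omega$ are treated in \cite{LN,N2,BLS}, where the normal to the boundary is required to be the unstable direction.

The purpose of this work is to remove every condition on the position of $\pa\Omega$, for non-reversible and non-Gibbsian processes. We prove the following.
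\begin{itemize}
\item[R1.] The hypotheses of the first theorem of \cite{LMN} suffice for a sharp equivalent of $\lambda_h$ and of $\E[\tau_{\Omega^c}]$ (Theorem~\ref{th1}).
\item[R2.] When the lowest points of $\pa\Omega$ are non-degenerate, the two-term formula of \cite{LMN} holds with new constants and a smaller error (Theorem~\ref{th2}).
\item[R3.] It is not enough to assume that $f$ has one local minimum in $\Omega$ (Theorem~\ref{th3}).
\end{itemize}

\subsection{Assumptions}
Throughout, $f$ is a smooth Morse function, $\ell$ is a smooth vector field, and
\begin{equation}\label{ortho}\tag{{\bf Ortho}}
b=-(\nabla f+\ell)\quad\text{and}\quad\ell\cdot\nabla f=0\quad\text{on }M.
\end{equation}
Set $H=\min_{\pa\Omega}f$, $\Cm=\Omega\cap\{f<H\}$ and $\ZZ=\pa\Cm\cap\pa\Omega$. The elements of $\ZZ$ are called \emph{contact points}. Our second assumption is
\begin{equation}\label{well}\tag{{\bf One-Well}}
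f\text{ has exactly one critical point $x_0$ in $\Omega$, and }\ZZ\ne\emptyset .
\end{equation}
Then $\Cm$ is connected and $x_0\in\Cm$ is the only global minimum point of $f$ in $\overline\Omega$.

A contact point $z$ minimizes $f|_{\pa\Omega}$, and we call it \emph{non-degenerate} if $\Hess(f|_{\pa\Omega})(z)$ is invertible. It is of one of two kinds.
\begin{itemize}
\item It is \emph{regular} if $\nabla f(z)\ne0$. Then $\nabla f(z)=\pa_nf(z)\,n(z)$ with $\pa_nf(z)>0$.
\item If $\nabla f(z)=0$, then $Q=\Hess f(z)$ is nonnegative on $n(z)^\perp$ and $z$ is not a local minimum, so $z$ is a \emph{saddle} (it has index one). It is non-degenerate if and only if $n\cdot Q^{-1}n<0$.
\end{itemize}
With $\mathsf L=\operatorname{Jac}\ell$, the condition of \cite{LMN} that we dispense with reads
\begin{equation}\label{normal}\tag{{\bf Normal}}
\begin{cases}
\text{every regular $z\in\ZZ$ is non-degenerate and satisfies }\ell(z)=0,\\
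\text{at every saddle $z\in\ZZ$, $(Q+{}^t\mathsf L(z))\,n(z)$ is a negative multiple of }n(z).
\end{cases}
\end{equation}
At a saddle, it selects one direction in the open cone $\{n\cdot Q^{-1}n<0\}$, see Section~\ref{sec.theta}.

We use three facts from \cite{LMN}, in which \eqref{ortho} is assumed.
\begin{itemize}
\item[F1.] At a critical point of index $k$, the matrix $\Hess f+{}^t\mathsf L$ has $k$ eigenvalues with negative real part and $d-k$ with positive real part \cite[Lemma 1]{LMN}. At a saddle $z$, we denote its negative eigenvalue by $-\mu(z)$.
\item[F2.] The adjoint operator has a positive eigenfunction for $\lambda_h$, smooth on $\overline\Omega$. If $f$ has a local minimum in $\Omega$, then $0<\lambda_h\le e^{-c/h}$ for small $h$ \cite[Proposition 3 and Theorem 4]{LMN}.
\item[F3.] Under \eqref{well}, $\lambda_h\E_x[\tau_{\Omega^c}]=1+O(e^{-c/h})$, uniformly on compact sets of points $x$ whose orbit under $b$ stays in $\Omega$ and tends to $x_0$ \cite[Theorem 1]{LMN}.
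\end{itemize}

\subsection{The reversed dynamical system}
Put $b^*=-\nabla f+\ell$ and $q=\div\ell$, and let $\psi_t$ be the flow of $b^*$. Since $\frac d{dt}f(\psi_t)=-|\nabla f|^2(\psi_t)$, every orbit tends to a critical point as $t\to\pm\infty$. Let $p$ be a critical point and $Q=\Hess f(p)$. Expanding \eqref{ortho} at $p$ gives $\ell(p)=0$ and $\mathsf L(p)=JQ$ with $J$ antisymmetric. In particular $q(p)=0$, so that
\begin{equation}\label{lq}
|b^*|+|\ell|+|q|\le C|\nabla f|\quad\text{on }M .
\end{equation}
The Jacobian matrix of $b^*$ at $p$ is $A=-(I-J)Q$. It is conjugate to $-(Q+{}^t\mathsf L(p))$, so by F1 it is hyperbolic, and its unstable dimension is the index of $p$.

On the basin of $x_0$ for $\psi_t$, define
\[
R(x)=\exp\int_0^\infty q(\psi_t(x))\,dt .
\]
Since $\psi_t\to x_0$ exponentially fast with all its derivatives, $R$ is smooth, and $b^*\cdot\nabla R+qR=0$. Under \eqref{well}, the sets $\Cm$ and $\overline\Cm$ are forward invariant, and the basin contains all of $\overline\Cm$ except the saddles of $\ZZ$.

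Let $z$ be such a saddle and $A\e=\mu(z)\e$, $\e\neq0$. Then
\begin{equation}\label{eQe}
\mu(z)\,\e\cdot Q\e=Q\e\cdot A\e=-|Q\e|^2<0,
\end{equation}
so the unstable curve of $z$ is transverse to $\pa\Omega$. Exactly one of its branches, $\gamma_z$, lies in $\Cm$. We set
\[
R(z)=\exp\int_{-\infty}^\infty q(\gamma_z(t))\,dt .
\]
With this definition, $R$ is continuous on $\overline\Cm$ (Lemma~\ref{le.R}).

\subsection{Main results}
Let $z\in\ZZ$ be a non-degenerate saddle, and write $Q,\mathsf L,n,\mu$ for the values at $z$. Let $(Z_t)_{t\in\R}$ be the continuous centered stationary Gaussian process with covariance
\begin{equation}\label{cov}
\E[Z_0Z_t]=\frac1{2\pi}\int_\R e^{i\omega t}\,\big|(i\omega+Q+{}^t\mathsf L)^{-1}n\big|^2\,d\omega .
\end{equation}
We define
\begin{equation}\label{Theta}
\Theta(z)=\E\Big[\exp\,\sup_{t\in\R}\Big(e^{\mu t}Z_t-\frac\nu2e^{2\mu t}\Big)\Big],\qquad\text{where }\nu=\E[Z_0^2]-\tfrac12\,n\cdot Q^{-1}n .
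\end{equation}
In the variable $e^{\mu t}$, this is a Piterbarg constant of a self-similar Gaussian process, in the terminology of Gaussian extremes \cite{Pi,DT}. When all contact points are non-degenerate, $\ZZ$ is finite and we put
\begin{align*}
\kappa_1&=\frac{\sqrt{\det\Hess f(x_0)}}{\sqrt\pi}\sum_{z\in\ZZ\text{ regular}}\frac{R(z)\,\pa_nf(z)}{\sqrt{\det\Hess (f|_{\pa\Omega})(z)}},\\
\kappa_2&=\frac{\sqrt{\det\Hess f(x_0)}}{2\pi}\sum_{z\in\ZZ\text{ saddle}}\frac{R(z)\,\Theta(z)\,\mu(z)}{\sqrt{|\det\Hess f(z)|}} .
\end{align*}

\begin{theorem}\label{th1}
Assume \eqref{ortho} and \eqref{well}. Let $\bar R$ be any positive continuous function on $\pa\Omega$ equal to $R$ on $\ZZ$. As $h\to0$:
\begin{enumerate}
\item[a.] If $\ZZ$ consists of non-degenerate saddles, then $\lambda_h\sim\kappa_2\,e^{-\frac2h(H-f(x_0))}$.
\item[b.] In every other case,
\[
\lambda_h\sim\frac{\sqrt{\det\Hess f(x_0)}}{(\pi h)^{d/2}}\int_{\pa\Omega}\bar R\,(\pa_nf)_+\,e^{-\frac2h(f-f(x_0))}\,d\sigma ,
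\]
and this quantity is at least $c\,h^{-1/2}e^{-\frac2h(H-f(x_0))}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{ortho} and \eqref{well}, and that all contact points are non-degenerate. Then
\[
\lambda_h=\big(\kappa_1h^{-\frac12}+\kappa_2+O(h^{\frac12})\big)\,e^{-\frac2h(H-f(x_0))}.
\]
\end{theorem}

By F3, both theorems give the inverse formula for $\E_x[\tau_{\Omega^c}]$. The factor $\Theta$ has the following properties.

\begin{proposition}\label{pr.theta}
Let $z\in\ZZ$ be a non-degenerate saddle. Then $1<\Theta(z)<\infty$, and:
\begin{enumerate}
\item If $|(i\omega+Q+{}^t\mathsf L)^{-1}n|^2=(\omega^2+\mu^2)^{-1}$ for all $\omega$, then $\Theta(z)=1+\big(\mu\,|n\cdot Q^{-1}n|\big)^{-1}$.
\item If \eqref{normal} holds at $z$, then $\Theta(z)=2$.
\item If $\mathsf L(z)=0$, then $\Theta(z)\ge2$, with equality only if \eqref{normal} holds at $z$.
\end{enumerate}
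\end{proposition}

Some comments are in order.
\begin{itemize}
\item If $\div\ell=0$ and \eqref{normal} holds, then $R=1$ and $\Theta=2$. Theorem~\ref{th2} is then \cite[Theorem 2]{LMN}, with $O(h^{1/4})$ replaced by $O(h^{1/2})$. This order is in general optimal, already for $\ell=0$ \cite[Remark 25]{LN}.
\item Take $d=2$, $Q=\operatorname{diag}(-1,1)$, $\mathsf L=\left(\begin{smallmatrix}0&\alpha\\\alpha&0\end{smallmatrix}\right)$ and $n=(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\pi/4$. Then $Q+{}^t\mathsf L$ is symmetric with eigenvalues $\pm\mu$, where $\mu=\sqrt{1+\alpha^2}$, and item (1) gives
\[
\Theta=1+\frac1{\sqrt{1+\alpha^2}\,\cos2\vartheta}.
\]
Thus $\Theta$ takes every value in $(1,\infty)$. By item (3), values below $2$ are a non-reversible effect.
\item In this example, \eqref{normal} forces $\cos2\vartheta=1/\mu$. On such a domain, a divergence-free $\ell$ multiplies the reversible exit rate through $z$ by $2\mu/(1+\mu)$. The ratio $\mu$, given after \cite[Theorem 2]{LMN}, applies when each process has its own domain satisfying \eqref{normal}.
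\item In item b of Theorem~\ref{th1}, $\ZZ$ may be infinite and saddles may be accumulation points of $\ZZ$. For instance, if $\ZZ$ is one saddle near which $f|_{\pa\Omega}-H\asymp s^{2k}+|x''|^2$ with $k\ge2$ (coordinates of Section~\ref{sec.pf1}), the prefactor is of order $h^{-1+1/k}$.
\item We do not give a rate in item b, nor the higher-order terms of \cite{LMN2}, and we do not treat several wells.
\end{itemize}

The last result shows that \eqref{well} cannot be weakened to the uniqueness of the local minimum.

\begin{theorem}\label{th3}
For $d=3$, there exist $f,\ell,\Omega$ satisfying \eqref{ortho} and \eqref{normal} such that $f$ has a single local minimum $x_0$ in $\overline\Omega$, $\Cm$ is connected, $\ZZ$ consists of two regular points, and
\[
\lambda_h=\big(\kappa(\ln h)+o(1)\big)\,h^{-\frac12}\,e^{-\frac2h(H-f(x_0))},
\]
where $\kappa$ is a positive, continuous, periodic and non-constant function.
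\end{theorem}

\subsection{Strategy of the proof and organization of the paper}
For a vector field $\beta$, write $\G_\beta=\frac h2\Delta+\beta\cdot\nabla$, and set $\G=\G_{b^*}$. By F2, applied to the adjoint in $L^2(e^{-2f/h}dx)$, there is $v=v_h$ such that
\begin{equation}\label{v}
(\G+q+\lambda_h)v=0\ \text{ and }\ v>0\ \text{ in }\Omega,\qquad v=0\text{ on }\pa\Omega,\qquad v(x_0)=1 .
\end{equation}
Since $e^{-2f/h}(\G+q)v=\div\big(e^{-2f/h}(\frac h2\nabla v+v\ell)\big)$, we have
\begin{equation}\label{flux}
\lambda_h\int_\Omega v\,e^{-\frac2hf}=\int_{\pa\Omega}j_h\,e^{-\frac2hf}d\sigma,\qquad\text{where }j_h=-\frac h2\pa_nv\ge0 .
\end{equation}
No explicit quasi-mode is available at an oblique saddle, so we estimate $j_h$ pointwise, by the maximum principle. The use of barriers for boundary layers goes back to \cite{DF,Ka}. The continuity of $R$ and the rescaling by $\sqrt h$ at a saddle also play a role in \cite{N3}.

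Section~\ref{sec.in} compares $v$ with $R$ inside the well. Section~\ref{sec.bl} treats the boundary layer and proves item b of Theorem~\ref{th1}. Section~\ref{sec.lin} computes the flux of the linearized problem at a saddle. Section~\ref{sec.pf2} proves Theorem~\ref{th2}, which contains item a of Theorem~\ref{th1}. Section~\ref{sec.ex} proves Theorem~\ref{th3}. Below, $h$ is small, and $c,C>0$ are constants independent of $h$ which may change from line to line.

\section{The principal eigenfunction inside the well}\label{sec.in}

We shall often use the following gradient estimate, obtained by rescaling the local $W^{2,p}$ estimates \cite[Theorems 9.11 and 9.13]{GT}. Let $x\in\overline\Omega$ and let $r$ be small. If $w=0$ on $\pa\Omega\cap B(x,r)$ and $r|\beta|\le Ch$ on $\Omega\cap B(x,r)$, then
\begin{equation}\label{grad}
|\nabla w(x)|\le C\big(r^{-1}\sup|w|+rh^{-1}\sup|\G_\beta w|\big),
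\end{equation}
with suprema over $\Omega\cap B(x,r)$. By \eqref{lq}, for $\beta=b^*$ we may take $r=r_h(x):=h/(|\nabla f(x)|+\sqrt h)\le\sqrt h$. Hence
\begin{equation}\label{gradv}
h|\nabla v(x)|\le C\big(|\nabla f(x)|+\sqrt h\big)\sup_{\Omega\cap B(x,r_h(x))}v .
\end{equation}

\subsection{A uniform bound and the interior approximation}
In this subsection we only assume \eqref{ortho} and that $x_0$ is the only local minimum of $f$ in $\Omega$.

\begin{lemma}\label{le.blow}
Let $p\in\overline\Omega$ be a critical point and, along a sequence $h\to0$, let $x_h\in\Omega$ satisfy $|x_h-p|=O(\sqrt h)$. If $\limsup\sup_{\Omega\cap B(p,K\sqrt h)}v/v(x_h)\le1$ for every $K$, then $p\in\Omega$ and $v(p)/v(x_h)\to1$.
\end{lemma}

\begin{proof}
By elliptic estimates, any subsequence of $y\mapsto v(p+\sqrt hy)/v(x_h)$ has a further subsequence converging locally uniformly, up to the boundary, to a solution of $\frac12\Delta\tilde v+Ay\cdot\nabla\tilde v=0$. The limit is defined on $\R^d$ if $p\in\Omega$. If $p\in\pa\Omega$, it is defined on a half-space and vanishes on its boundary. It attains its maximum $1$, so $\tilde v\equiv1$ by the strong maximum principle.
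\end{proof}

\begin{proposition}\label{pr.bound}
We have $\sup_\Omega v\le C$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Local Lyapunov functions.} Take a critical point $p$ as the origin. Since $A$ is hyperbolic, there are nonnegative quadratic forms $N_s,N_u$, with $N_s+N_u$ positive definite, such that $Ax\cdot\nabla N_s\le-cN_s$ and $Ax\cdot\nabla N_u\ge cN_u$. The form $N_u$ is zero exactly when $p$ is a local minimum. The functions $\rho_\bullet=\sqrt{N_\bullet+h}$ have bounded gradients, and $\operatorname{tr}(N_\bullet)\,h\rho_\bullet^{-3}\le\Delta\rho_\bullet\le Ch^{-1/2}$. Hence
\[
\G\rho_s\le-c\rho_s+C\sqrt h+C|x|^2,
\]
and, if $N_u\ne0$,
\[
\G\rho_u\ge c\big(N_u\rho_u^{-1}+h^2\rho_u^{-3}\big)-C|x|^2\ge\tfrac c2\rho_u-C|x|^2 .
\]
Put $\phi_p=\rho_s$ if $p$ is a local minimum, and $\phi_p=\rho_s-K\rho_u$ otherwise, with $K$ large. On a small fixed ball around $p$ we get
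\begin{equation}\label{phip}
\G\phi_p\le-c\big(|x-p|+\sqrt h\big),
\end{equation}
except on $B(p,K\sqrt h)$ when $p$ is a local minimum.

\textbf{Step 2. Conclusion.} Let $\chi_p$ be cut-off functions in these balls, equal to $1$ near $p$, and let $\phi=\sum_p\chi_p\phi_p+K'f$. This function is bounded and Lipschitz, uniformly in $h$. Since $\G f=-|\nabla f|^2+O(h)$, for $K'$ large we have $\G\phi\le-c(|\nabla f|+\sqrt h)$ outside the balls $B(p,K\sqrt h)$ around the local minima. For $K''$ large, by \eqref{lq} and F2, the function $W=e^{K''\phi}$ then satisfies $(\G+q+\lambda_h)W<0$ outside these balls.

Let $x_h\in\Omega$ maximize $v/W$, with maximum $m$. Then $mW-v\ge0$ vanishes at $x_h$, so $(\G+q+\lambda_h)W(x_h)\ge0$. Thus $x_h\in B(p,K\sqrt h)$ for some local minimum $p\in\overline\Omega$. Since $v/v(x_h)\le W/W(x_h)$ and $\ln W$ is uniformly Lipschitz, Lemma~\ref{le.blow} applies along any sequence on which $p$ is constant. It gives $p=x_0$ and $v(x_h)\to1$. Therefore $v\le v(x_h)W/W(x_h)\le C$.
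\end{proof}

Let $\mathcal B$ be the open set of points whose forward orbit under $\psi_t$ stays in $\Omega$ and tends to $x_0$.

\begin{proposition}\label{pr.int}
We have $v=R+O(h)$, uniformly on compact subsets of $\mathcal B$.
\end{proposition}

\begin{proof}
Let $\mathcal K\ni x_0$ be such a compact set, and let $\mathcal K'\subset\mathcal B$ be a compact neighborhood of the union of its forward orbits. The function $w=v/R$ solves $\G_\beta w+Vw=0$, with $\beta=b^*+h\nabla\ln R$ and $V=\lambda_h+\frac h2\Delta R/R$. On $\mathcal K'$ we have $|V|+|\nabla V|\le Ch$, $|w|\le C$, and $|\nabla w|\le C/h$ by \eqref{gradv}.

Let $X^x$ be the diffusions with generator $\G_\beta$, started from $x\in\mathcal K$ and driven by the same Brownian motion $B$. Let $T=1/h$. Choose a Euclidean norm, and a small ball $D\subset\mathcal K'$ for this norm centered at $x_0$, such that $\langle\beta(x)-\beta(x'),x-x'\rangle\le-c\|x-x'\|^2$ on $D$. For fixed $\delta>0$, the event
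\[
\big\{\sqrt h\,|B_t-B_s|\le\delta\ \text{ for all }s,t\in[0,T]\text{ with }|t-s|\le1\big\}
\]
has probability $1-O(e^{-c/h})$. If $\delta$ is small, Gronwall's lemma on successive unit intervals shows that, on this event, all the $X^x$ stay in the interior of $\mathcal K'$ up to time $T$, and in $D$ after a fixed time. On this event, we thus have $|X^x_t-X_t^{x_0}|\le Ce^{-ct}$ for $t\le T$.

We apply the Feynman-Kac formula up to time $T$, stopped on leaving $\mathcal K'$. As $T\sup|V|\le C$,
\[
|w(x)-w(x_0)|\le Ce^{-c/h}+Ch^{-1}e^{-cT}+Ch\int_0^Te^{-ct}dt\le Ch .
\]
Since $w(x_0)=1$, the result follows.
\end{proof}

Suppose that $x_0$ is also the only global minimum point of $f$ in $\overline\Omega$, and put $dm_h=e^{-\frac2h(f-H)}d\sigma$ on $\pa\Omega$. Propositions~\ref{pr.bound} and~\ref{pr.int} and Laplace's method turn \eqref{flux} into
\begin{equation}\label{main}
\lambda_h\,e^{\frac2h(H-f(x_0))}=\big(1+O(h)\big)\frac{\sqrt{\det\Hess f(x_0)}}{(\pi h)^{d/2}}\int_{\pa\Omega}j_h\,dm_h .
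\end{equation}

\subsection{Approximation up to the top of the well}
From here until the end of Section~\ref{sec.pf2}, we assume \eqref{well}. Then $\Cm\subset\mathcal B$. The critical points in $\overline\Cm\setminus\{x_0\}$ lie at level $H$ and $f$ is Morse, so
\begin{equation}\label{loj}
|\nabla f|^2\ge c\,(H-f)\quad\text{on }\Cm\cap\{f\ge\tfrac12(H+f(x_0))\}.
\end{equation}

\begin{lemma}\label{le.R}
The function $R$ is continuous on $\overline\Cm$.
\end{lemma}

\begin{proof}
By \eqref{loj}, $\frac d{dt}\sqrt{H-f(\psi_t)}\ge c|\nabla f(\psi_t)|$ near the top of $\Cm$. By \eqref{lq}, the part of an orbit lying in $\Cm\cap\{f\ge H-\eta\}$ therefore has length $O(\sqrt\eta)$, and contributes $O(\sqrt\eta)$ to $\int q\,dt$.

It suffices to consider points $x_k\in\Cm$ tending to a saddle $z\in\ZZ$. Let $x'_k=\psi_{t_k}(x_k)$ be at level $H-\eta$. Then $t_k\to\infty$, so the backward orbit of any limit point $x'$ of $(x_k')$ stays within $O(\sqrt\eta)$ of $z$. For small $\eta$, this forces $x'\in\gamma_z$. Now $\ln R(x_k)=\ln R(x'_k)+O(\sqrt\eta)$ and $\ln R(z)=\ln R(x')+O(\sqrt\eta)$. We let $k\to\infty$, then $\eta\to0$.
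\end{proof}

\begin{proposition}\label{pr.rim}
Uniformly on $\Cm$, we have $|v-R|\le o(1)+Ce^{(f-H)/h}$ as $h\to0$.
\end{proposition}

\begin{proof}
Let $D=\Cm\cap\{H-\eta<f<H-Kh\}$. By \eqref{loj}, if $K$ is large (independently of the small number $\eta$), then on $D$
\begin{gather*}
\G e^{(f-H)/h}=\Big(\frac{\Delta f}2-\frac{|\nabla f|^2}{2h}\Big)e^{(f-H)/h}\le0,\\
\G\sqrt{H-f}=\frac{|\nabla f|^2-\frac h2\Delta f}{2\sqrt{H-f}}-\frac{h|\nabla f|^2}{8(H-f)^{3/2}}\ge c|\nabla f| .
\end{gather*}
Given $\ve\in(0,1)$, choose a smooth $R_\ve$ with $|R_\ve-R|\le\ve$ on $\overline\Cm$. By \eqref{lq} and Proposition~\ref{pr.bound}, $|\G(v-R_\ve)|\le C_\ve|\nabla f|$ on $D$. By Proposition~\ref{pr.int}, $|v-R_\ve|\le2\ve$ on $\Cm\cap\{f\le H-\eta\}$ for small $h$. The maximum principle gives
\[
|v-R_\ve|\le2\ve+C'_\ve\big(\sqrt\eta-\sqrt{H-f}\big)+Ce^{K}e^{(f-H)/h}\quad\text{on }D,
\]
with $C'_\ve$ independent of $\eta$. We choose $\eta$ so that $C'_\ve\sqrt\eta\le\ve$. On $\Cm\cap\{f\ge H-Kh\}$, the claim follows from Proposition~\ref{pr.bound}.
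\end{proof}

\section{The boundary layer and the proof of Theorem~\ref{th1}}\label{sec.bl}

\subsection{A scale-invariant estimate}
Let $\dd$ be the distance to $\pa\Omega$. It is smooth near $\pa\Omega$ in $\overline\Omega$, and $\nabla\dd=-n$ on $\pa\Omega$. The next lemma is local and does not use \eqref{well}.

\begin{lemma}\label{le.bl}
Let $\Lambda\ge1$ and $\delta=1/(8\Lambda^2)$. Let $x\in\pa\Omega$ and $a,r,\ve>0$, with $r$ and $h/(ar)$ small in terms of $\Lambda$. Suppose that, on $D=\Omega\cap B(x,r)$,
\[
r^k|\nabla^k\beta|\le\Lambda a\ \ (k=0,1,2),\qquad\beta\cdot\nabla\dd\ge a/\Lambda,\qquad|w|\le\Lambda,\qquad|\G_\beta w|\le\ve a/r .
\]
Suppose also that $w=0$ on $\pa\Omega\cap B(x,r)$ and that $|w-1|\le\ve$ on $D\cap\{\dd=\delta r\}$. Then
\[
\Big|\frac h2\pa_nw(x)-\beta(x)\cdot n(x)\Big|\le C_\Lambda\Big(\ve a+\frac hr\Big).
\]
\end{lemma}

\begin{proof}
We rescale space by $r$ and $\beta$ by $a$, and replace $h$ by $h/(ar)$. This reduces the claim to $a=r=1$, with the derivatives of $\dd$ still bounded. Put $\alpha=\beta\cdot\nabla\dd$ and $w_0=1-e^{-2\alpha\dd/h}$. Since $\frac12|\nabla(2\alpha\dd)|^2-\beta\cdot\nabla(2\alpha\dd)=O(\dd)$,
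\[
|\G_\beta w_0|\le C(1+\dd/h)e^{-2\alpha\dd/h}\le Ce^{-\dd/(\Lambda h)} .
\]
Moreover, for small $h$,
\[
\G_\beta\big(he^{-\dd/(\Lambda h)}\big)\le-\frac1{4\Lambda^2}e^{-\dd/(\Lambda h)},\qquad\G_\beta(1-\dd)\le-\frac1{2\Lambda}.
\]
The function $\varphi(y)=|y-x|^2-1+4\Lambda^2(\delta-\dd(y))$ satisfies $\beta\cdot\nabla\varphi\le-2\Lambda$, so $\G_\beta e^{\theta\varphi/h}\le0$ for a small fixed $\theta>0$. It is nonnegative where $|y-x|=1$ and $\dd\le\delta$. The maximum principle on $D\cap\{\dd<\delta\}$ yields
\[
|w-w_0|\le C(\ve+h)(1-\dd)+Che^{-\dd/(\Lambda h)}+(\Lambda+1)e^{\theta\varphi/h}.
\]
On $\Omega\cap B(x,h)$ we have $\varphi\le-1/4$, hence $|w-w_0|\le C(\ve+h)$. By \eqref{grad} with radius $h$, $h|\nabla(w-w_0)(x)|\le C(\ve+h)$. Finally, $\frac h2\pa_nw_0(x)=\beta(x)\cdot n(x)$.
\end{proof}

\subsection{Pointwise estimates on the flux}
For $K\ge1$, set
\[
\Gamma_K^\pm=\big\{x\in\pa\Omega,\ |\nabla f(x)|^2\ge K(h+f(x)-H),\ \pm\pa_nf(x)>0\big\}.
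\]

\begin{proposition}\label{pr.j}
\begin{enumerate}
\item On $\pa\Omega$, $j_h\le C(|\nabla f|+\sqrt h)$.
\item Near a regular contact point, $j_h=-R\,b^*\cdot n+O(h)$.
\item For $K$ large, $j_h\le C|\nabla f|\,e^{-c|\nabla f|^2/h}$ on $\Gamma_K^-$.
\item For every $\ve>0$, if $K$ is large and $h$ is small, then $|j_h/(\bar R\,\pa_nf)-1|\le\ve$ on $\Gamma_K^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from \eqref{gradv} and Proposition~\ref{pr.bound}. Denote by $\nabla_T$ the tangential gradient. If $x\in\pa\Omega$, $y\in\Omega\cap B(x,r)$ and $\dd(y)=\delta r$, Taylor's formula gives
\begin{equation}\label{top}
f(y)\le f(x)-\delta r\,\pa_nf(x)+r|\nabla_Tf(x)|+Cr^2 .
\end{equation}

\textbf{Step 1. Proof of (2).} At a regular $z\in\ZZ$, we have $b^*\cdot n=-\pa_nf<0$, and $R$ is smooth near $z$. We apply Lemma~\ref{le.bl} to $w=v/R$, with $\beta=b^*+h\nabla\ln R$, $a=1$, and $r$ small and fixed. By \eqref{top}, for $x$ near $z$ the sets $D\cap\{\dd=\delta r\}$ lie in a fixed compact subset of $\Cm$. By Proposition~\ref{pr.int} and the equation for $w$ given in its proof, we may take $\ve=Ch$. This proves (2).

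\textbf{Step 2. Proof of (3).} Let $x\in\Gamma_K^\pm$ and $\varrho=|\nabla f(x)|$. As $f-H$ is smooth and nonnegative on $\pa\Omega$, we have $|\nabla_Tf(x)|^2\le C(f(x)-H)\le C\varrho^2/K$. Also $(\ell\cdot n)\,\pa_nf=-\ell\cdot\nabla_Tf$. Using \eqref{lq}, we obtain, for $K$ large and $\theta$ small,
\begin{equation}\label{drift}
|b^*|\le C\varrho\quad\text{and}\quad|b^*\cdot\nabla\dd\mp\varrho|\le C(\theta+K^{-1/2})\varrho\qquad\text{on }\overline\Omega\cap B(x,\theta\varrho).
\end{equation}
Let now $x\in\Gamma_K^-$ and $\varphi(y)=\varrho\,\dd(y)+|y-x|^2-\theta^2\varrho^2$, with $\theta$ small and fixed. On $\Omega\cap B(x,\theta\varrho)$ we have $b^*\cdot\nabla\varphi\le-\varrho^2/4$ and $|\nabla\varphi|\le2\varrho$. So $W=e^{\varphi/(16h)}$ satisfies
\[
(\G+q+\lambda_h)W\le\Big(C-\frac{\varrho^2}{128h}\Big)W<0
\]
for $K$ large. Hence $v/W$ has no interior maximum. Since $W\ge1$ where $|y-x|=\theta\varrho$, we get $v\le CW$. In particular $v\le Ce^{-c\varrho^2/h}$ on $\Omega\cap B(x,h/\varrho)$, and \eqref{gradv} gives (3).

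\textbf{Step 3. Proof of (4).} Consider sequences $K\to\infty$, $h\to0$ and $x\in\Gamma_K^+$, with $x\to z$. It suffices to prove that $j_h(x)\sim\bar R(z)\varrho$. Take $a=\varrho$ and $r=\theta\varrho$. By \eqref{drift}, $\beta=b^*$ satisfies the hypotheses of Lemma~\ref{le.bl}, with $\Lambda$ independent of the small number $\theta$. By \eqref{top}, for each small $\theta$ we eventually have
\begin{equation}\label{top2}
f\le H-\tfrac12\delta\theta\varrho^2\quad\text{on }D\cap\{\dd=\delta r\}.
\end{equation}
These points belong to $\Cm$ and $\theta$ is arbitrarily small, so $z\in\ZZ$. If $z$ is regular, we conclude by (2).

Otherwise $\varrho\to0$. Fix $\theta$ and put $w=v/R(z)$. Then $|\G w|\le C(\varrho+\lambda_h)\to0$ on $D$. As $\varrho^2/h\to\infty$, \eqref{top2}, Proposition~\ref{pr.rim} and Lemma~\ref{le.R} show that $w\to1$ uniformly on $D\cap\{\dd=\delta r\}$. Lemma~\ref{le.bl} applies with $\ve=o(1)$ and $h/r=o(\varrho)$. It gives $j_h(x)=-R(z)\,b^*(x)\cdot n(x)+o(\varrho)\sim R(z)\varrho$.
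\end{proof}

\subsection{Proof of item b of Theorem~\ref{th1}}\label{sec.pf1}
Let $I_h=\int_{\pa\Omega}\bar R\,(\pa_nf)_+\,dm_h$. We first show that
\begin{equation}\label{Ih}
I_h\ge c\,h^{(d-1)/2}.
\end{equation}
If $\ZZ$ contains a regular point $z$, this follows from $f-H\le C|x-z|^2$ on $\pa\Omega$. If not, $\ZZ$ contains a degenerate saddle $z$. There is then a unit vector $e_1\perp n(z)$ with $Qe_1=\alpha\, n(z)$ and $\alpha>0$. We write $\pa\Omega$ near $z$ as a graph over $n(z)^\perp$, with coordinates $se_1+x''$, $x''\perp e_1$. The Taylor expansion of $f|_{\pa\Omega}$ has no term in $s^2$ or $sx''$, and by minimality none in $s^3$. Hence
\[
f-H\le C(s^4+|x''|^2),\qquad\pa_nf=\alpha s+O(s^2+|x''|).
\]
The region $h^{1/4}\le s\le2h^{1/4}$, $|x''|\le\sqrt h$ then gives \eqref{Ih}.

Fix $K$ large. Outside $\Gamma_K^+\cup\Gamma_K^-$, we have $f-H\ge|\nabla f|^2/K-h$. Items (1) and (3) of Proposition~\ref{pr.j} and the Morse property therefore give
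\[
\int_{\pa\Omega\setminus\Gamma_K^+}\big(j_h+(\pa_nf)_+\big)dm_h\le C\int_{\pa\Omega}\big(|\nabla f|+\sqrt h\big)e^{-c_K|\nabla f|^2/h}d\sigma=O(h^{d/2}),
\]
which is $o(I_h)$ by \eqref{Ih}. By item (4), $\int_{\pa\Omega}j_h\,dm_h\sim I_h$. We conclude with \eqref{main}.\qed

\section{The linearized problem at a saddle point}\label{sec.lin}

Let $z\in\ZZ$ be a non-degenerate saddle, with the associated $Q,J,A,n,\mu$. Put $\HH=\{y\in\R^d,\ n\cdot y<0\}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $d\mathsf X_t=A\mathsf X_tdt+dB_t$, with generator $\G_0=\frac12\Delta+Ay\cdot\nabla$, and define
\[
U(y)=\mathbb P_y[\mathsf X_t\in\HH\text{ for all }t\ge0].
\]
By the Markov property and elliptic regularity, $U$ is smooth on $\overline\HH$, $\G_0U=0$ in $\HH$, and $U=0$ outside $\HH$.

For $K$ large, $\G_0e^{y\cdot Qy/2}=\frac12(\operatorname{tr}Q-|Qy|^2)e^{y\cdot Qy/2}\le0$ on $\{y\cdot Qy<-K\}$. The process must leave this set before reaching $\pa\HH$. The supermartingale inequality, followed by Schauder estimates on balls of radius $1/\langle y\rangle$, gives on $\overline\HH$
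\begin{equation}\label{U}
1-U\le Ce^{y\cdot Qy/2},\qquad|\nabla^kU|\le C\langle y\rangle^k\min\big(1,e^{y\cdot Qy/2}\big)\quad(k=1,2).
\end{equation}
Since $Q$ is positive definite on $\pa\HH$, the flux $F=-\frac12\int_{\pa\HH}\pa_nU\,e^{-y\cdot Qy}d\sigma$ is finite.

\subsection{Computation of the flux}

\begin{proposition}\label{pr.F}
We have $F=\frac12c_0\,\Theta(z)$, where $c_0=\dfrac\mu\pi\,\dfrac{\pi^{d/2}}{\sqrt{|\det Q|}}$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Linear algebra.} Choose $\zeta,\e$ with ${}^tA\zeta=\mu\zeta$, $A\e=\mu\e$ and $|\zeta|=\zeta\cdot\e=1$. Put $\e'=(I+J)\zeta$, so that $Q\e'=-\mu\zeta$ and $\zeta\cdot\e'=1$. Put also $k=Q\e$ and $\varkappa=-k\cdot\e$, which is positive by \eqref{eQe}. Since $\e\cdot Q\e'=\e'\cdot Q\e'=-\mu$, the form $Q$ is negative on the segment $[\e,\e']$, which therefore does not meet $n^\perp$. We choose the sign of $\zeta$ so that $a=-n\cdot\e$ and $a'=-n\cdot\e'$ are both positive. Define
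\[
\tilde A=A-2\mu\,\zeta\,{}^t\zeta,\qquad\Sigma=\frac12Q^{-1}+\frac1{2\mu}\big(\e\,{}^t\e'+\e'\,{}^t\e\big).
\]
Then $\tilde A\e=\mu\e-2\mu\zeta$ and $\tilde A\e'=-\mu\e'$. Moreover $\tilde A=A$ on $\zeta^\perp$, the stable space of $A$. So $\tilde A$ is stable. Using $AQ^{-1}+Q^{-1}\,{}^tA=-2I$, we find $\tilde A\Sigma+\Sigma\,{}^t\tilde A=-I$. Thus $\Sigma$ is the covariance of the stationary solution $Y$ of $dY=\tilde AYdt+dB$.

We have
\[
2\Sigma Q=I-\e\,{}^t\zeta+\mu^{-1}\e'\,{}^tk,\qquad2\Sigma\zeta=\e/\mu,\qquad2\Sigma k=-\varkappa\,\e'/\mu .
\]
It follows that $\det(2\Sigma Q)=-\varkappa/\mu$ and $(2\Sigma)^{-1}=G+k\,{}^tk/\varkappa$, where $G=Q+\mu\,\zeta\,{}^t\zeta$ satisfies $G\e'=0$. Let $g_\Sigma$ be the density of $Y_0$. A one-dimensional Gaussian integration in the variable $k\cdot x+\mu\beta$ gives, for $x\in\R^d$ and $\alpha\in\R$,
\begin{equation}\label{gauss}
c_0\int_\R g_\Sigma(x-\beta\e')\,e^{2\mu\alpha\beta}d\beta=\sqrt{\mu/\pi}\;e^{-x\cdot Gx-2\alpha k\cdot x+\varkappa\alpha^2}.
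\end{equation}

\textbf{Step 2. Decomposition of the process.} Let $\mathbb P_m$ be the $\sigma$-finite law of $\mathsf X$ when $y=\mathsf X_0$ is distributed according to $m(dy)=e^{-y\cdot Qy}dy$. Put
\[
\eta_t=-\int_t^\infty e^{\mu(t-s)}\zeta\cdot dB_s,\qquad\alpha=\zeta\cdot y-\eta_0,\qquad\tilde{\mathsf X}_t=\mathsf X_t-\alpha e^{\mu t}\e .
\]
Then $\zeta\cdot\tilde{\mathsf X}_t=\eta_t$. The Gaussian process $\eta$ has covariance $e^{-\mu|t-s|}/(2\mu)$, so it is a stationary Ornstein-Uhlenbeck process. Consequently
\[
\eta_t-\eta_0+\mu\int_0^t\eta_sds=\zeta\cdot B_t+2\mu\int_0^t\eta_sds
\]
is a Brownian motion independent of $\eta_0$. Hence $\tilde B_t=B_t+2\mu\zeta\int_0^t\eta_sds$ is a Brownian motion independent of $(y,\eta_0)$, and $d\tilde{\mathsf X}=\tilde A\tilde{\mathsf X}dt+d\tilde B$.

The pair $(y,\eta_0)$ has density $\sqrt{\mu/\pi}\,e^{-y\cdot Qy-\mu\eta_0^2}$. The change of variables $y=x+\alpha\e$, $\eta_0=\zeta\cdot x$ preserves the Lebesgue measure. So the density of $(\tilde{\mathsf X}_0,\alpha)$ is the right-hand side of \eqref{gauss}. We conclude that $\mathbb P_m$ is the law of
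\begin{equation}\label{dec}
t\mapsto Y_t+\alpha e^{\mu t}\e+\beta e^{-\mu t}\e',
\end{equation}
where $(\alpha,\beta)$ is independent of $Y$ and distributed according to $c_0e^{2\mu\alpha\beta}d\alpha\,d\beta$ on $\R^2$. This measure is invariant under $(\alpha,\beta)\mapsto(e^{\mu t}\alpha,e^{-\mu t}\beta)$, so $m$ is invariant for $\mathsf X$.

\textbf{Step 3. The flux as a rate of last visits.} Let $P_t$ be the semigroup of $\mathsf X$ and $p_t$ its Gaussian kernel. Green's formula gives
\[
\frac d{dt}P_tU(y)=-\frac12\int_{\pa\HH}p_t(y,\cdot)\,\pa_nU\,d\sigma\ge0 .
\]
We integrate in $t\in(0,1)$ and against $m$. By invariance, $\int p_t(y,y')m(dy)=e^{-y'\cdot Qy'}$, and this holds for every $y'$ since the left-hand side is a Gaussian integral. Thus
\[
F=\int(P_1U-U)\,dm=\mathbb P_m\big[\mathsf X\text{ stays in $\HH$ on $[1,\infty)$, but not on }[0,\infty)\big].
\]
We now use \eqref{dec}. Let $Z_t=n\cdot Y_t$ and $\nu=aa'/\mu$. Since $e^{-\mu t}Z_t\to0$ almost surely, the values $\alpha<0$ do not contribute. For $\alpha>0$, write $a\alpha=\frac\nu2e^{\mu\tau}$, so that $d\alpha/\alpha=\mu\,d\tau$. Then $\mathsf X_t\in\HH$ if and only if
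\[
2\mu\alpha\beta>e^{\mu(t+\tau)}Z_t-\frac\nu2e^{2\mu(t+\tau)} .
\]
Put $\mathsf M_\tau=\sup_{t\ge\tau}(e^{\mu t}Z_t-\frac\nu2e^{2\mu t})$, which decreases to $-\infty$. Integrating in $\beta$ and using the stationarity of $Z$, we obtain
\[
F=\frac{c_0}2\,\E\int_\R\big(e^{\mathsf M_\tau}-e^{\mathsf M_{\tau+1}}\big)d\tau=\frac{c_0}2\,\E\big[e^{\mathsf M_{-\infty}}\big].
\]

\textbf{Step 4. Identification with \eqref{Theta}.} First, $\E[Z_0^2]=n\cdot\Sigma n=\frac12n\cdot Q^{-1}n+\nu$. Next, the spectral density of $Z$ is $\frac1{2\pi}n\cdot\mathsf S(\tilde A)^{-1}n$, where
\[
\mathsf S(N)=(-i\omega-{}^tN)(i\omega-N)=\omega^2+{}^tNN+i\omega(N-{}^tN).
\]
Since $\tilde A=(I-2\zeta\,{}^t\zeta)A$ and $\tilde A-A$ is symmetric, $\mathsf S(\tilde A)=\mathsf S(A)$. Replacing $J$ by $-J$ turns $A$ into $-(Q+\mathsf L)$ and $\mathsf S(A)$ into its complex conjugate. This does not change the real number $n\cdot\mathsf S(A)^{-1}n$, and \eqref{cov} follows.
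\end{proof}

\subsection{Proof of Proposition~\ref{pr.theta}}\label{sec.theta}
We have $\Theta<\infty$ because $F<\infty$. The supremum in \eqref{Theta} is nonnegative (let $t\to-\infty$) and is positive with positive probability, so $\Theta>1$.

Suppose that $Z$ has covariance $Ve^{-\mu|t|}$. Then $e^{\mu t}Z_t=W(Ve^{2\mu t})$ for a Brownian motion $W$. The supremum of $W(u)-\nu u/(2V)$ is exponentially distributed with parameter $\nu/V$, so
\begin{equation}\label{OU}
\Theta=1+\frac V{\nu-V}.
\end{equation}
With $V=1/(2\mu)$, this is item (1). Under \eqref{normal}, $Q(I-J)n=-\mu n$. Then item (1) applies and $n\cdot Q^{-1}n=-1/\mu$, which gives item (2).

Let $\mathsf L(z)=0$, and let $n_1\ne0$ be the component of $n$ along the unit eigenvector of $Q$ for $-\mu$. Diagonalizing $Q$ in \eqref{cov}, we find that $\nu=n_1^2/\mu$ and that $Z$ has the law of a sum $Z'+Z''$ of independent Gaussian processes. Here $Z'$ has covariance $\frac{n_1^2}{2\mu}e^{-\mu|t|}$, and $Z''=0$ if and only if $n_1^2=1$. Let $t_*$ be the first time at which $e^{\mu t}Z'_t-\frac\nu2e^{2\mu t}$ reaches its maximum $\mathsf M'$. By \eqref{OU}, $\E[e^{\mathsf M'}]=2$. Evaluating the supremum in \eqref{Theta} at $t_*$ gives
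\[
\Theta\ge\E\big[e^{\mathsf M'}\exp\big(\tfrac12e^{2\mu t_*}\operatorname{Var}Z''_0\big)\big],
\]
which proves item (3).\qed

\section{Proof of Theorem~\ref{th2}}\label{sec.pf2}

\subsection{Comparison with the linearized problem}

\begin{proposition}\label{pr.saddle}
Let $z\in\ZZ$ be a non-degenerate saddle and let $\mathsf V$ be a small neighborhood of $z$ in $\pa\Omega$. Then
\[
\int_{\mathsf V}j_h\,dm_h=h^{d/2}\big(R(z)F+O(\sqrt h)\big).
\]
\end{proposition}

\begin{proof}
We take $z$ as the origin. By the stable manifold theorem, there are smooth local coordinates $(s,u)\in\R^{d-1}\times\R$ in which the stable manifold of $b^*$ is $\{u=0\}$, the unstable one is $\{s=0\}$, and $u>0$ on $\gamma_z$. Then $b^*\cdot\nabla u=(\mu+O(|x|))u$ and $b^*\cdot\nabla s=(A_s+O(|x|))s$, with $A_s$ a stable matrix. After a linear change of $s$, we have on a small box $D=\{|s|<\delta,\ |u|<\delta\}$
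\begin{equation}\label{su}
b^*\cdot\nabla|s|^2\le-c|s|^2,\qquad cu^2\le b^*\cdot\nabla u^2\le Cu^2 .
\end{equation}
We shall measure the errors with
\[
S=1+|s|^2/h\qquad\text{and}\qquad T=K+u^2/h,
\]
where the constant $K\ge1$ is fixed in Step 2.

\textbf{Step 1. An approximate solution.} As $q(0)=0$, we can define a smooth function $g_0(u)$ by $g_0(0)=0$ and $g_0'(u)=-(q/b^*\cdot\nabla u)(0,u)$. Put $g=g_0(u)+g_1\cdot s$, where ${}^tA_sg_1=-\pa_sq(0)$. Then $b^*\cdot\nabla g+q$ vanishes on $\{s=0\}$ and has zero differential at $0$, so it is $O(|s||x|)$. By Lemma~\ref{le.R}, $R=R(z)e^g$ on the arc $\{s=0,\ 0<u\le\delta\}$ of $\gamma_z$. Let
\[
w=\frac v{R(z)e^g},\qquad\tilde\G=\G+h\nabla g\cdot\nabla .
\]
By \eqref{v} and Proposition~\ref{pr.bound}, $|\tilde\G w|\le C(|s||x|+h)\le C\sqrt h\,S\,(hT)^{1/2}$ on $D\cap\Omega$.

Let $\Psi(x)=x+O(|x|^2)$ be a local diffeomorphism mapping $\Omega$ onto $\HH$ near $0$. Put $y=\Psi(x)/\sqrt h$ and $U_h(x)=U(y)$. Since $\G_0U=0$, we deduce from \eqref{U} that
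\[
|\tilde\G U_h|\le C\sqrt h\big(|y||\nabla^2U|+\langle y\rangle^2|\nabla U|\big)\le C\sqrt h\,\langle y\rangle^3\min\big(1,e^{y\cdot Qy/2}\big).
\]
We have $\langle y\rangle^2\asymp S+T$. By \eqref{eQe}, if $\delta$ is small, $\Psi\cdot Q\Psi\le C|s|^2-cu^2$, and so $y\cdot Qy\le CS-cT$. Distinguishing whether or not $cT\le2CS$, we get $|\tilde\G U_h|\le C\sqrt h\,S^2T^{-1/2}$. As $T\ge1$ and $hT\le C$, it follows that, for any $\theta\in(0,\frac12]$,
\begin{equation}\label{err}
|\tilde\G(w-U_h)|\le C\sqrt h\,S^2\big(T^{-\theta}+(hT)^\theta\big)\quad\text{on }D\cap\Omega .
\end{equation}

\textbf{Step 2. A barrier.} By \eqref{su}, $\tilde\G S\le-cS+C$. Also $h|\nabla S|^2\le CS$, and so $\tilde\G S^2\le-cS^2+C$. Next, by \eqref{su} again,
\[
\tilde\G T=h^{-1}b^*\cdot\nabla u^2+|\nabla u|^2+O(|u|)\asymp1+u^2/h,\qquad h|\nabla T|^2\le Cu^2/h .
\]
In the identity
\[
\tilde\G T^{\pm\theta}=\pm\theta\,T^{\pm\theta-1}\Big[\tilde\G T+\frac{\pm\theta-1}{2T}\,h|\nabla T|^2\Big],
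\]
the last term in the bracket is $O(u^2/(Kh))$. We fix $K$ so large that the bracket is comparable to $T$. Then, with constants independent of $\theta$,
\[
c\theta\,T^{\pm\theta}\le\pm\tilde\G T^{\pm\theta}\le C\theta\,T^{\pm\theta},\qquad h|\nabla S^2\cdot\nabla T^{\pm\theta}|\le C\theta S^2T^{\pm\theta}.
\]
Fixing $\theta$ small, we obtain $\tilde\G(S^2T^{\pm\theta})\le(-cS^2+C)T^{\pm\theta}$. For $K_1$ large, the function
\[
\Phi=(S^2+K_1)T^{-\theta}+S^2(hT)^\theta+K_1\Big(\sup_D(hT)^\theta-(hT)^\theta\Big)
\]
therefore satisfies
\begin{equation}\label{bar}
\tilde\G\Phi\le-cS^2\big(T^{-\theta}+(hT)^\theta\big),\qquad S^2(hT)^\theta\le\Phi\le CS^2 .
\end{equation}

\textbf{Step 3. Comparison.} We claim that $|w-U_h|\le C\sqrt h\,\Phi$ on the boundary of $D\cap\Omega$. On $\pa\Omega$, both functions vanish. Fix a small $\delta'\in(0,\delta)$. Where $|s|\ge\delta'$, we have $\sqrt h\,\Phi\ge1$, and $w-U_h$ is bounded.

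The remaining boundary points satisfy $|s|<\delta'$ and $u=\delta$, since the point $(0,-\delta)$ lies outside $\overline\Omega$. They lie in a compact subset of $\Cm$. There, $w=1+O(|s|+h)$ by Proposition~\ref{pr.int}, and $U_h=1+O(e^{-c/h})$ by \eqref{U}. Moreover $\sqrt h\,\Phi\ge c\sqrt hS\ge c'(|s|+\sqrt h)$ at these points. This proves the claim.

By \eqref{err}, \eqref{bar} and the maximum principle, $|w-U_h|\le C\sqrt h\,\langle y\rangle^4$ on $D\cap\Omega$. For $x\in\mathsf V$, we apply \eqref{grad} with radius $r_h(x)\asymp\sqrt h/\langle y\rangle$ and get $|\nabla(w-U_h)(x)|\le C\langle y\rangle^5$. Hence
\[
j_h(x)=-\tfrac12\sqrt h\,R(z)\,\pa_nU(y)+O\big(h\langle y\rangle^5\big).
\]
On $\mathsf V$, we have $\frac2h(f-H)=y\cdot Qy+O(\sqrt h|y|^3)\ge c|y|^2$ and $d\sigma(x)=h^{(d-1)/2}(1+O(\sqrt h|y|))d\sigma(y)$. Integrating gives the result.
\end{proof}

\subsection{End of the proof}
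Near a regular contact point $z$, item (2) of Proposition~\ref{pr.j} and Laplace's method give the contribution
\[
(\pi h)^{\frac{d-1}2}\frac{R(z)\,\pa_nf(z)}{\sqrt{\det\Hess(f|_{\pa\Omega})(z)}}+O\big(h^{\frac{d+1}2}\big)
\]
to $\int j_h\,dm_h$. The contribution of a saddle is given by Propositions~\ref{pr.saddle} and~\ref{pr.F}. By \eqref{main} and compactness, it remains to show that every $p\in\pa\Omega\setminus\ZZ$ has a neighborhood contributing $O(h^{(d+1)/2})$.

If $f(p)>H$, this follows from item (1) of Proposition~\ref{pr.j}. If $f(p)=H$, then $f\ge H$ near $p$ in $\overline\Omega$, because $p\notin\overline\Cm$. So either $\pa_nf(p)<0$, or $p$ is a local minimum of $f$ in $M$. In the first case, a neighborhood of $p$ lies in $\Gamma_K^-$, and its contribution is exponentially small by item (3).

In the second case, we use the function $\phi_p\asymp|x-p|+\sqrt h$ of \eqref{phip}. Let $m$ be the maximum of $v$ on $\overline\Omega\cap\overline B(p,K\sqrt h)$. Since $|\G v|\le C\phi_p$ near $p$, the maximum principle gives $v\le m+C\phi_p$ on a fixed neighborhood of $p$ in $\Omega$. If $m/\sqrt h\to\infty$ along a sequence, Lemma~\ref{le.blow} would give $p\in\Omega$, which is false. Thus $v\le C(|x-p|+\sqrt h)$, and $j_h\le C(|x-p|^2+h)$ by \eqref{gradv}. As $f-H\ge c|x-p|^2$, the contribution is $O(h^{(d+1)/2})$.

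This proves Theorem~\ref{th2}, and with it item a of Theorem~\ref{th1}.\qed

\section{Proof of Theorem~\ref{th3}}\label{sec.ex}

We make the reversed orbits of the contact points converge to a critical point with complex unstable eigenvalues. The mechanism is related to Day's cycling \cite{Da} and to the passage of a diffusion near a saddle \cite{Ba}.

\textbf{Step 1. Construction.} Write $x=(x',x_3)$. Near $0$, we identify $x'$ with $re^{i\vartheta}\in\mathbb C$. Let $f=f_1(x')+f_2(x_3)$, where:
\begin{itemize}
\item $f_1\le0$ is a Morse function on $(\mathrm L\mathbb T)^2$ with a single local minimum, equal to $-r^2/2$ for $r\le4r_0$;
\item $f_2$ is a Morse function on $\mathrm L\mathbb T$, equal to $Kx_3^2/2$ for $|x_3|\le\mathrm L/4$.
\end{itemize}
Let $k(x')\ge0$ be smooth, vanishing only at $0$, and equal to $\frac12x_1^2+x_2^2$ near $0$. Define
\[
\Omega=\{|x_3|<g(x')\},\qquad g=\sqrt{2(1+k-f_1)/K},
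\]
with $K$ so large that $g<\mathrm L/4$. Then $f=1+k$ on $\pa\Omega$, $H=1$, $\Cm$ is connected, and $\ZZ=\{(0,\pm g(0))\}$. The function $f$ has a single local minimum $x_0$ in $\overline\Omega$. For $\omega,\ve>0$, let
\[
\ell=\big(\omega\chi_1(r)+\ve\chi_2(r)\sin2\vartheta\big)\,(-x_2,x_1,0).
\]
Here $\chi_1,\chi_2$ are smooth, $\chi_1=1$ on $[0,3r_0]$ and is supported in $[0,4r_0)$, and $\chi_2\ge0$ is nonzero and supported in $(r_0,2r_0)$. Then \eqref{ortho} and \eqref{normal} hold, and $q=2\ve\chi_2(r)\cos2\vartheta$.

For $r\le r_0$, the reversed flow is $\dot x'=(1+i\omega)x'$, $\dot x_3=-Kx_3$. An orbit starting in $\{0<r<r_0\}$ crosses the support of $q$ once. Hence $\exp\int_0^\infty q(\psi_t(x))dt$ is equal there to $\hat R(x'):=\mathsf r(\vartheta-\omega\ln r)$, where $\mathsf r$ is smooth, positive and $2\pi$-periodic. Moreover
\begin{equation}\label{four}
\mathsf r(\phi)=1+2\ve\int\chi_2(r)\cos\big(2\phi+2\omega\ln r\big)\frac{dr}r+O(\ve^2).
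\end{equation}
We have $(x',0)\in\mathcal B$ outside a closed null set of $x'$, formed by the stable manifolds of the other critical points. Propositions~\ref{pr.bound} and~\ref{pr.int} and formula \eqref{main} apply to this example.

\textbf{Step 2. The eigenfunction near the axis.} Let $N$ be a centered Gaussian vector of $\R^2\simeq\mathbb C$ with covariance $\frac12I$, and let $\mathsf R_h(y)=\E[\hat R(\sqrt h(y+N))]$. We claim that
\begin{equation}\label{axis}
v(\sqrt h\,y_h,x_3)=\mathsf R_h(y)+o(1)\qquad\text{if }y_h\to y\text{ and }|x_3|\le g(0)-ch^{3/4}.
\end{equation}
Start the diffusion with generator $\G$ from this point. In the cylinder $\{r<r_0,\ |x_3|<g(0)\}\subset\Omega$, where $q=0$, its third coordinate is an Ornstein-Uhlenbeck process, and its first two are
\[
X'_t=e^{(1+i\omega)t}\sqrt h\,(y_h+N_t),\qquad N_t=\int_0^te^{-(1+i\omega)s}dB'_s .
\]
The martingale $N_t$ converges to a copy of $N$. Fix a small $\eta>0$ and let $T=\ln(\eta/\sqrt h)$. By Doob's inequality, $|X'|$ reaches $r_0$ before $T$ with probability $O(\eta)$. Since $\G e^{f_2/h}\le C$ in the cylinder, the third coordinate reaches $\pm g(0)$ before $T$ with probability $o(1)$. At time $T$, it tends to $0$ in probability.

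For fixed $\eta$, the variables $X'_T=\eta e^{i\omega T}(y_h+N_T)$ are tight and have uniformly bounded densities. By Proposition~\ref{pr.int}, $v(X_T)-\hat R(X'_T)\to0$ in probability on the event that the cylinder has not been left. Finally, $\hat R(X'_T)=\hat R(\sqrt h(y_h+N_T))$, $\lambda_hT\to0$, and $v$ is bounded. It\^o's formula thus gives \eqref{axis} up to $O(\eta)$, and we let $\eta\to0$.

\textbf{Step 3. Conclusion.} Fix $y$ and let $x\in\pa\Omega$ satisfy $x'=\sqrt hy$. We apply Lemma~\ref{le.bl} to $w=v/\mathsf R_h(y)$, with $\beta=b^*$, $a=1$ and radius $h^{3/4}$. By \eqref{axis}, $j_h(x)=Kg(0)\,\mathsf R_h(y)+o(1)$. By \eqref{gradv}, $j_h$ is bounded, and dominated convergence gives
\[
\int_{\pa\Omega}j_h\,dm_h=2hKg(0)\Big(\int_{\R^2}\mathsf R_h(y)\,e^{-y_1^2-2y_2^2}dy+o(1)\Big).
\]
By \eqref{main}, the formula of Theorem~\ref{th3} holds with
\[
\kappa(t)=C\,\E\big[\mathsf r\big(\arg\Xi-\omega\ln|\Xi|-\tfrac\omega2t\big)\big],
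\]
where $\Xi$ is a centered Gaussian vector with covariance $\operatorname{diag}(1,\frac34)$. This function is positive, continuous and periodic. By \eqref{four}, its Fourier coefficient on $e^{-i\omega t}$ is
\[
C\,\Big(\ve\int\chi_2(r)\,r^{2i\omega-1}dr+O(\ve^2)\Big)\,\E\big[e^{2i\arg\Xi}|\Xi|^{-2i\omega}\big].
\]
At $\omega=0$, the integral and the expectation are both positive. We choose $\omega>0$ small, and then $\ve$ small. The coefficient is then nonzero, so $\kappa$ is not constant.\qed

\begin{thebibliography}{99}
\bibitem{Ba} Y. Bakhtin, \emph{Noisy heteroclinic networks}, Probab. Theory Related Fields 150 (2011).
\bibitem{BLS} N. Blassel, T. Leli\`evre and G. Stoltz, \emph{Quantitative low-temperature spectral asymptotics for reversible diffusions in temperature-dependent domains}, arXiv:2501.16082.
\bibitem{BR} F. Bouchet and J. Reygner, \emph{Generalisation of the Eyring-Kramers transition rate formula to irreversible diffusion processes}, Ann. Henri Poincar\'e 17 (2016).
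\bibitem{Da} M. V. Day, \emph{Conditional exits for small noise diffusions with characteristic boundary}, Ann. Probab. 20 (1992).
\bibitem{DT} K. D\c{e}bicki and K. Tabi\'s, \emph{Pickands-Piterbarg constants for self-similar Gaussian processes}, arXiv:1902.11240.
\bibitem{DF} A. Devinatz and A. Friedman, \emph{Asymptotic behavior of the principal eigenfunction for a singularly perturbed Dirichlet problem}, Indiana Univ. Math. J. 27 (1978).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, Springer, 2012.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HN} B. Helffer and F. Nier, \emph{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach: the case with boundary}, M\'em. Soc. Math. Fr. 105 (2006).
\bibitem{Ka} S. Kamin, \emph{Elliptic perturbation of a first-order operator with a singular point of attracting type}, Indiana Univ. Math. J. 27 (1978).
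\bibitem{LMN} D. Le Peutrec, L. Michel and B. Nectoux, \emph{Exit time and principal eigenvalue of non-reversible elliptic diffusions}, arXiv:2303.06971.
\bibitem{LMN2} D. Le Peutrec, L. Michel and B. Nectoux, \emph{Eyring-Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case}, arXiv:2509.17678.
\bibitem{LN} D. Le Peutrec and B. Nectoux, \emph{Small eigenvalues of the Witten Laplacian with Dirichlet boundary conditions: the case with critical points on the boundary}, Anal. PDE 14 (2021), 2595--2651.
\bibitem{MS} B. J. Matkowsky and Z. Schuss, \emph{The exit problem for randomly perturbed dynamical systems}, SIAM J. Appl. Math. 33 (1977).
\bibitem{N1} B. Nectoux, \emph{Sharp estimate of the mean exit time of a bounded domain in the zero white noise limit}, arXiv:1710.07510.
\bibitem{N2} B. Nectoux, \emph{Mean exit time for the overdamped Langevin process: the case with critical points on the boundary}, Comm. Partial Differential Equations 46 (2021).
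\bibitem{N3} B. Nectoux, \emph{The Eyring-Kramers formula for non-Gibbsian diffusions in a double-well potential}, arXiv:2612.22087.
\bibitem{Pi} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, Amer. Math. Soc., 1996.
\bibitem{Sh} S.-J. Sheu, \emph{Asymptotic behavior of the invariant density of a diffusion Markov process with small diffusion}, SIAM J. Math. Anal. 17 (1986).
\end{thebibliography}

\end{document}
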